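\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,a4}

\begin{document}

\centerline{\Large {\bf Counting the Quantum--Classical Transitions}}

\centerline{\Large {\bf of a Spin in an Arbitrary Magnetic Field}}
\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large {\bf Abstract}}
\vspace{3mm}
\noindent
The period of the periodic instanton is studied over the whole height of the barrier
for a large spin with arbitrary quadratic anisotropy in an arbitrary magnetic field.
It is shown that the period has at most one maximum, so that the semiclassical escape
rate undergoes at most two transitions as the temperature is varied. Exactly four
sequences of transitions are possible, and each occurs in an open set of parameters.
The usual criterion for a first order transition, which examines only the top of the
barrier, is proved to be necessary as well as sufficient for all fields in the easy plane
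and for all weak fields. These results follow from a rule which bounds the number of
maxima of an elliptic period by the number of pairs of complex singular energies.

\vspace{0.5in}

A metastable state decays by thermal activation at high temperature and by tunneling
at low temperature. Semiclassically the first process is associated with the sphaleron
at the top of the barrier, and the second with periodic instantons, whose period $P(E)$
in Euclidean time equals the inverse temperature. For the simplest potentials the two
regimes join smoothly\cite{affleck}. Chudnovsky\cite{chud} observed that this need not
be so. If $P(E)$ rises with energy anywhere in the barrier, the dominant energy jumps at
some temperature, and the exponent of the rate has a kink as at a first order phase
transition. A general potential can produce many such transitions\cite{gb}.

Large spins supplied realistic examples. Chudnovsky and Garanin\cite{cg} found a first
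order transition for a uniaxial spin in a weak transverse field. Liang, M\"uller-Kirsten,
Park and Zimmerschied\cite{lmpz} then showed that no field is needed: for
$H=K_1S_z^2+K_2S_y^2$ the transition is of first order when $\lambda=K_2/K_1$ exceeds
$\frac12$. Phase boundaries were subsequently obtained for a uniaxial spin in an oblique
field\cite{gmc}, and for a biaxial spin in a field along the medium or the easy
axis\cite{axis,park} and in oblique fields\cite{pyy,kim}. A review is given in ref.\cite{op}.

The analytic phase boundaries in this literature come from the sign of $dP/dE$ at the top
of the barrier\cite{gb,mpr}. We call this the local criterion. A positive sign is
sufficient for a first order transition, but a negative sign says nothing about lower
energies. The distinction matters. For a field along the hard axis Mart\'{\i}nez Hidalgo
and Chudnovsky\cite{mc} found a region in which a first and a second order transition both
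occur, and this was confirmed numerically for finite spin\cite{gc}. To our knowledge it
has remained open how many transitions a spin can have in a general field, and for which
fields the local criterion is the whole answer.

Here we answer the first question for all quadratic anisotropies and all fields, and the
second for large classes of fields. We first derive a rule for counting the stationary
points of a period, and try it on the double--well and sine--Gordon potentials. We then
construct the periodic instanton of the general spin model and apply the rule to it.
Finally we return to the hard axis model of ref.\cite{mc} to show that the resulting bound
is attained. As in ref.\cite{lmpz}, all statements concern the leading exponent at large
spin, computed from the periodic instantons which issue from the lowest sphaleron.
Prefactors, interference factors and dissipation are not considered.

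The rule is obtained from a winding number. The idea of counting in this way the points at
which real coordinates with respect to a period lattice (Betti coordinates) are stationary
is taken from Ulmer and Urz\'ua\cite{uu}, who used it for sections of elliptic surfaces; see
also ref.\cite{mokng}. We apply it to the coordinates of the constant $1$, which turns out
to give information on the real period. The argument is given in full.

Let $Q(\mu,E)$ be a cubic or quartic polynomial in $\mu$ with constant leading coefficient,
all of whose coefficients are real polynomials in $E$. Let $g_2(E),g_3(E)$ be its invariants,
and assume that the discriminant $\Delta=g_2^3-27g_3^2$ is not constant. The zeros of
$\Delta$, at which roots of $Q$ coincide, will be called singular energies. At every other
complex $E$ the periods of $d\mu/\sqrt{Q}$ form the Weierstrass lattice with invariants
$g_2,g_3$\cite{ww}. Locally it has a basis $\Omega_1,\Omega_2$ holomorphic in $E$, with
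$\sigma=\Omega_2/\Omega_1$ in the upper half plane. With $q=e^{2\pi i\sigma}$ one has the
classical relations\cite{apostol}
\begin{equation}
\Omega_1^{12}\Delta=(2\pi)^{12}\,q\prod_{l\ge1}(1-q^l)^{24},\qquad
\frac{1728\,g_2^3}{\Delta}=j(\sigma)=\frac1q+744+\cdots
\label{mod}
\end{equation}
We define real functions $x(E),y(E)$ and a complex function $\Phi(E)$ by
\begin{equation}
x\Omega_1+y\Omega_2=1,\qquad \Phi=x\Omega_1'+y\Omega_2'
\label{phi}
\end{equation}
where primes denote $d/dE$. Eliminating $x$ and $y$ gives
\begin{equation}
\Phi=\frac{\Omega_1'}{\Omega_1}
-\frac{{\rm Im}\,\Omega_1}{\overline{\Omega}_1}\,\frac{\sigma'}{{\rm Im}\,\sigma}
\label{phi2}
\end{equation}
By eq.(\ref{phi}), $\Phi$ is unchanged under a change of basis. It is therefore single valued
and continuous away from the singular energies, although it is not holomorphic, and
$\Phi(\overline E)=\overline{\Phi(E)}$. For real $E$ the lattice is invariant under complex
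conjugation and has a smallest positive element $R(E)$. Choosing $\Omega_1=R$ we obtain
\begin{equation}
\Phi=R'/R\qquad (E\ {\rm real})
\label{real}
\end{equation}

We need the behaviour of $\Phi$ near a singular energy $E_0$. Put $z=E-E_0$, let $d$ be the
order of the zero of $\Delta$, and let $p\le d$ be the order of the pole of $j$, with $p=0$ if
$j$ is finite. If $p>0$, the second relation (\ref{mod}) allows us to choose the basis so that
$q/z^p$ is holomorphic and nonzero, and then
\begin{equation}
\frac{\sigma'}{{\rm Im}\,\sigma}\simeq\frac{1}{iz\ln|1/z|}
\label{sig}
\end{equation}
If $p=0$, then $\sigma$ is holomorphic in $z^{1/6}$ with a limit in the upper half plane, because
$j(\sigma)$ is ramified only to orders two and three. In either case the second term of
eq.(\ref{phi2}) is $o(1/z)$, and the first relation (\ref{mod}) gives
\begin{equation}
\Phi=-\frac{d-p}{12z}+o(1/z)
\label{add}
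\end{equation}
The same reasoning at infinity, where $j$ has a pole of order $p_\infty\ge0$, gives
\begin{equation}
\Phi\simeq-\frac{\nu}{E},\qquad \nu=\frac{\deg\Delta+p_\infty}{12}>0
\label{inf}
\end{equation}
It also shows that every period is $O(|E|^{-\nu}\ln|E|)$ along a ray. By analytic continuation,
no linear combination of periods with constant coefficients can then equal a nonzero constant.

If $d>p$, eq.(\ref{add}) is all we need. If $d=p$, then $\Omega_1$ is holomorphic and nonzero at
$E_0$, and there are two possibilities. When $\Omega_1(E_0)$ is not real, eqs.(\ref{phi2}) and
(\ref{sig}) give
\begin{equation}
\Phi\simeq-\frac{\kappa}{z\ln|1/z|},\qquad
\kappa=\frac{{\rm Im}\,\Omega_1(E_0)}{i\,\overline{\Omega_1(E_0)}}\neq0
\label{mult}
\end{equation}
If $E_0$ is real, so is $\kappa$ by eq.(\ref{real}). This forces $\Omega_1(E_0)$ to be imaginary,
and hence $\kappa=1$. When instead $\Omega_1(E_0)$ is real, we write
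$\Omega_1=\Omega_1(E_0)(1+bz^{m+1}+\cdots)$ with $b\ne0$, $m\ge0$. Then
${\rm Im}\,\Omega_1=O(|z|^{m+1})$, the second term of eq.(\ref{phi2}) is $o(|z|^m)$, and
\begin{equation}
\Phi\simeq(m+1)\,b\,z^m
\label{zero}
\end{equation}
so that $\Phi$ extends continuously to $E_0$.

The form (\ref{zero}) also holds near every nonsingular energy $E_0$. To see this let $x_0,y_0$ be
the values of $x,y$ at $E_0$. The holomorphic function $g=x_0\Omega_1+y_0\Omega_2$ is not constant,
so $g=1+bz^{m+1}+\cdots$ with $b\ne0$. From
$$
(x-x_0)\Omega_1+(y-y_0)\Omega_2=1-g
$$
the real numbers $x-x_0$ and $y-y_0$ are $O(|z|^{m+1})$. Hence $\Phi=g'+O(|z|^{m+1})$, which is
eq.(\ref{zero}).

We call $E_0$ a pole if eq.(\ref{add}) with $d>p$ or eq.(\ref{mult}) applies, and a zero of
multiplicity $m$ if eq.(\ref{zero}) applies with $m>0$. The zeros are isolated and finite in number.
The winding number of $\Phi$ is $m$ around a zero and $-1$ around a pole, and by eq.(\ref{inf}) it is
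$-1$ around a large circle. If there are $N_r$ real poles and $N_c$ complex conjugate pairs of poles,
it follows that
\begin{equation}
\mbox{number of zeros of }\Phi=N_r+2N_c-1
\label{count}
\end{equation}
counted with multiplicity.

Most of these zeros are already accounted for. On the real axis $\Phi$ tends to $+\infty$ to the
left of a pole and to $-\infty$ to its right. Integrating eq.(\ref{real}), one sees that the real
poles are exactly the energies at which $R$ diverges. Suppose $N_r\ge1$. Each of the $N_r-1$ intervals
between neighbouring poles contains an odd number of zeros, and by eq.(\ref{inf}) each of the two
unbounded intervals contains an even number. Every maximum of $R$ requires two zeros beyond the
compulsory $N_r-1$. We thus arrive at the counting rule:

\vspace{2mm}
\noindent
{\it The real period has at most $N_c$ maxima, and at most $2N_c+1$ stationary points in any interval
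free of poles. If $N_c=0$, then $\Phi$ has exactly one zero, a simple one, between neighbouring real
poles, and none beyond the outermost poles.}
\vspace{2mm}

For a particle of unit mass in a quartic double well one has $Q=2[V(\mu)-E]$ and $P=R$. The singular
energies are the stationary values of $V$, which are real. The period is finite at the top of the
barrier, so the whole barrier lies beyond the last pole. Hence $P$ decreases throughout and the
transition is of second order, whether or not the wells are symmetric. (Periods of quartic potentials
were studied by other methods in ref.\cite{gav}.) For the sine--Gordon potential $V=1+\cos\phi$ the
substitution $\mu=\cos\phi$ gives $Q=2(1-\mu^2)(1+\mu-E)$. The only pole is $E=0$, and the conclusion
is the same.

We now turn to the spin. By a rotation and the addition of a constant, any quadratic anisotropy in a
magnetic field can be brought to the form
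\begin{equation}
H=K_1S_z^2+K_2S_y^2-{\bf B}\cdot{\bf S}
\label{ham}
\end{equation}
with $0\le K_2\le K_1$, so that $x,y,z$ are the easy, medium and hard axes. We take
$0<\lambda=K_2/K_1<1$. There is no barrier for $\lambda=0$, and $\lambda=1$ is dealt with below. We put
${\bf S}=s{\bf n}$ and ${\bf h}={\bf B}/2sK_1$, and measure energy in units of $K_1s^2$ and time in
units of $1/2sK_1$. With $a={\rm diag}(a_x,a_y,a_z)={\rm diag}(0,\lambda,1)$, the classical energy and
the Euclidean equation of motion are
\begin{equation}
U={\bf n}\cdot a{\bf n}-2{\bf h}\cdot{\bf n},\qquad
i\frac{d{\bf n}}{d\tau}={\bf n}\times(a{\bf n}-{\bf h}),\qquad {\bf n}^2=1
\label{eom}
\end{equation}
Everything can be expressed through
\begin{equation}
f(\mu)=\mu+\sum_i\frac{h_i^2}{\mu-a_i},\qquad A(\mu)=\mu(\mu-\lambda)(\mu-1),\qquad Q=A\,(f-E)
\label{f}
\end{equation}
where terms with $h_i=0$ are omitted. Here $Q$ is a monic quartic in $\mu$, and primes on $f$ will
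denote $d/d\mu$.

The stationary points of $U$ satisfy $(a_i-\mu)n_i=h_i$ with a Lagrange multiplier $\mu$, and have
energy $f(\mu)$. Normalisation requires either $f'(\mu)=0$, or else $\mu=a_i$, $h_i=0$ and
$n_i^2=f'(a_i)$. The Hessian is $2(a-\mu)$ restricted to the tangent plane, and in the first case its
determinant is $2Af''$. A nondegenerate minimum needs $\mu<\lambda$, and the absolute minimum has
$\mu\le0$. It follows that there are two nondegenerate minima precisely when $f'>0$ somewhere in
$(0,\lambda)$, which we assume from now on.

Since $f'$ is concave on $(0,\lambda)$, it is positive there on a single interval $(\mu_m,\mu_s)$. One has
$\mu_m=0$ only if $h_x=0$, and $\mu_s=\lambda$ only if $h_y=0$. The metastable minimum and the sphaleron
have the energies
$$
E_m=f(\mu_m),\qquad E_s=f(\mu_s)
$$
For $E_m<E<E_s$ the four roots of $Q$ are real and satisfy
\begin{equation}
0\le r_1\le\mu_m<r_2<\mu_s\le r_3\le\lambda\le r_4\le1
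\label{roots}
\end{equation}
This follows from the sign changes of $f-E$ when no $h_i$ vanishes, and by continuity otherwise. The roots
are distinct unless $r_3=r_4=\lambda$, which requires $h_y=0$ and $E=E_*\equiv f(\lambda)$.

In real time eq.(\ref{eom}) is the equation of the gyrostat, whose integration by elliptic functions goes
back to Volterra\cite{volterra}. The following version reduces it to the fieldless problem of
ref.\cite{lmpz}. Let
$$
X=\begin{pmatrix}1\\ {\bf n}\end{pmatrix},\qquad G={\rm diag}(-1,1,1,1),\qquad
M=\begin{pmatrix}-E&-{\bf h}^T\\ -{\bf h}&a\end{pmatrix}
$$
Then eq.(\ref{eom}) at energy $E$ is equivalent to $X^TGX=X^TMX=0$ together with
\begin{equation}
i\,(X^\alpha\dot X^\beta-X^\beta\dot X^\alpha)=\epsilon^{\alpha\beta\gamma\delta}(GX)_\gamma(MX)_\delta
\label{cov}
\end{equation}
The $(0,i)$ components are the equation of motion, and the others are its vector product with ${\bf n}$.
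These equations keep their form when $X$ is multiplied by a function of $\tau$, and under linear
transformations of determinant one.

Now $\det(M-\mu G)=-Q$. For distinct roots the vectors $v_j$ with $Mv_j=r_jGv_j$ therefore form a
$G$--orthogonal basis. The vector $v_2=(1,(a-r_2)^{-1}{\bf h})$ is timelike, since $v_2^TGv_2=-f'(r_2)<0$.
The normalised vectors $v_2,v_1,v_3,v_4$ are thus the columns of a Lorentz matrix $L$, with
$$
L^TML={\rm diag}(-r_2,r_1,r_3,r_4)
$$
We choose their signs so that $L_{00}>0$, $L_{02}\ge0$ and $\det L=1$. The transformed problem is a spin in
zero field with anisotropy constants $r_1,r_3,r_4$ and energy $r_2$. As one verifies by substitution, it has
the solution
\begin{equation}
{\bf u}=\left(\sqrt{\frac{r_3-r_2}{r_3-r_1}}\,{\rm sn}\,\omega\tau,\;\;
\sqrt{\frac{r_4-r_2}{r_4-r_3}}\,{\rm dn}\,\omega\tau,\;\;
i\sqrt{\frac{r_3-r_2}{r_4-r_3}}\,{\rm cn}\,\omega\tau\right)
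\label{inst}
\end{equation}
with frequency and modulus
$$
\omega^2=(r_3-r_1)(r_4-r_2),\qquad k^2=\frac{(r_4-r_1)(r_3-r_2)}{(r_3-r_1)(r_4-r_2)}
$$
The periodic instanton is $n_i=X^i/X^0$ with $X=L(1,{\bf u})$. It is regular, because
${\rm Re}\,X^0\ge L_{00}-|L_{01}|>0$. At the zeros of ${\rm cn}\,\omega\tau$ it meets the real orbits in the
two wells, and as $E\to E_s$ it shrinks to the sphaleron. Its period is
\begin{equation}
P(E)=\frac{4{\cal K}(k)}{\omega}=2\int_{r_2}^{r_3}\frac{d\mu}{\sqrt{Q}}=R(E)
\label{period}
\end{equation}
where ${\cal K}$ is the complete elliptic integral of the first kind. For ${\bf h}=0$ the roots are
$0,E,\lambda,1$, and this is the period found in ref.\cite{lmpz}.

As $E\to E_m$ the roots $r_1,r_2$ merge and $k\to1$, so $E_m$ is a pole. As $E\to E_s$ the roots $r_2,r_3$
merge at $\mu_s$, and we may write
$$
Q(\mu,E)=-(\mu-\mu_s)^2\rho(\mu)+(E_s-E)A(\mu)
$$
with a quadratic polynomial $\rho$. One has $\rho(\mu_s)>0$, except when $h_y=0$ and $f'(\lambda)=0$. In that
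case $\omega\to0$ and $E_s$ is a pole. Otherwise we write eq.(\ref{period}) as an integral over a small circle
around $\mu_s$, expand in $E_s-E$ and take residues. This gives
\begin{equation}
P(E_s)=\frac{2\pi}{\sqrt{\rho(\mu_s)}},\qquad
P'(E_s)=-\frac{\pi}{2}\,\frac{d^2}{d\mu^2}\left[\frac{A}{\rho^{3/2}}\right]_{\mu=\mu_s}
\label{local}
\end{equation}
The local criterion $P'(E_s)>0$ is thereby explicit for any field. For ${\bf h}=0$ one has $\rho=\mu(1-\mu)$,
and it reads $\lambda>\frac12$. For a field along the easy axis one has $\rho=(\mu-h_x^2/\lambda)(1-\mu)$, and it
reads $h_x^2<\lambda^2(2\lambda-1)/(2-\lambda)$, in agreement with ref.\cite{park}.

To go below the top of the barrier we need $N_c$. A multiple root of $Q$ at $\mu=a_i$ requires $h_i=0$ and the
real energy $f(a_i)$. Every other multiple root is a zero of $f'$. Hence $N_c$ is at most the number of pairs of
nonreal zeros of $f'$. If $l\ge1$ components of ${\bf h}$ are nonzero, $f'$ has $2l$ zeros, and two of them are
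real and lie outside the poles of $f$. For $l\le1$ no zeros remain. For $l=2$ two remain, and they are real if
$h_x\ne0$, because $\mu_m$ is one of them. For $l=3$ four remain, and these include $\mu_m$ and $\mu_s$. Therefore
\begin{equation}
N_c\le1\ \mbox{ always},\qquad N_c=0\ \mbox{ if }\ h_yh_z=0
\label{nc}
\end{equation}
If $h_yh_z\ne0$ but $f'\ge0$ somewhere in $(\lambda,1)$, the last two zeros lie in this interval, and again $N_c=0$.

By eq.(\ref{roots}) there is no real pole between $E_m$ and $E_s$ when $h_y\ne0$. When $h_y=0$ the only candidate is
$E_*$. If $f'(\lambda)>0$, this is just the sphaleron energy, at which $P$ is finite. If $f'(\lambda)\le0$, then
$E_*\le E_s$, and $P$ diverges at $E_*$ provided that $E_*>E_m$. To make the last condition explicit we put
$\xi=|h_x|/\sqrt\lambda$ and $\zeta=|h_z|/\sqrt{1-\lambda}$, so that
$$
f(\mu)-E_*=(\mu-\lambda)\left[1-\frac{\xi^2}{\mu}-\frac{\zeta^2}{1-\mu}\right]
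$$
One has $E_*>E_m$ exactly when the bracket is positive somewhere in $(0,\lambda)$. The bracket is concave, equals
$f'(\lambda)$ at $\mu=\lambda$, and has the maximum $1-(\xi+\zeta)^2$ at $\mu=\xi/(\xi+\zeta)$. Thus $P$ has a pole in
$(E_m,E_s]$ precisely in the domain
\begin{equation}
{\cal D}:\qquad h_y=0,\qquad \frac{\xi^2}{\lambda}+\frac{\zeta^2}{1-\lambda}\ge1,\qquad
\xi+\zeta<1,\qquad (1-\lambda)\xi<\lambda\zeta
\label{D}
\end{equation}

We can now apply the counting rule. Outside ${\cal D}$ the barrier is free of poles and $N_c\le1$. In ${\cal D}$ there
is the one pole $E_*$, but $N_c=0$, so that $P$ has one minimum below $E_*$ and at most one stationary point above it.
Counting the infinite peak at $E_*$ as a maximum, we have proved our main result:

\vspace{2mm}
\noindent
{\it For every anisotropy and every field which leaves two minima, $P(E)$ has at most one maximum and at most three
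stationary points between $E_m$ and $E_s$. Starting from infinity at $E_m$ it falls, rises, falls and rises, and this
pattern may end after any of its four stages.}
\vspace{2mm}

To translate this into transitions we set $\beta=2sK_1/T$, with $\hbar=k_B=1$. The exponent of the escape rate
is\cite{chud}
\begin{equation}
S(T)=\frac s2\min_{E_m\le E\le E_s}F_\beta(E),\qquad F_\beta(E)=\beta(E-E_m)+W(E)
\label{rate}
\end{equation}
where $sW/2$ is the real part of the abbreviated action, i.e.
\begin{equation}
W(E)=\int_E^{E_s}P(E')\,dE'=4\int_{\mu_m}^{\lambda}\sqrt{\frac{\max(f-E,0)}{A}}\;d\mu
\label{W}
\end{equation}
An interior minimum has $P(E)=\beta$ and gives the thermon action, while the end point $E_s$ gives the thermodynamic
action. The second form of eq.(\ref{W}) shows that $W$ is jointly continuous in $E$, $\lambda$ and ${\bf h}$.

The minimising energy $E(\beta)$ increases monotonically with temperature from $E_m$ to $E_s$, and
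$dS/d\beta=\frac s2[E(\beta)-E_m]$. A first order transition is therefore a jump of $E(\beta)$, and a second order
transition is its continuous arrival at $E_s$, which can happen only at $\beta=P(E_s)$. Where $P$ rises, $F_\beta$ is
strictly concave and cannot have an interior minimum. Each interval of rise is thus skipped in a single jump. Conversely
every jump skips an interval of rise, since $F_\beta$ cannot be strictly convex between two of its minima. By the result
above there are at most two intervals of rise, and the second of two ends at $E_s$. Hence:

\vspace{2mm}
\noindent
{\it There are at most two transitions. With increasing temperature one finds a single second order transition, or a
single first order transition, or a first order transition followed by one of second order, or two first order
transitions.}
\vspace{2mm}

More can be said when $N_c=0$ and the field lies outside ${\cal D}$. Then $P'$ has at most one zero in $(E_m,E_s]$, and
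this zero is simple. Since $P'<0$ near $E_m$, the period rises somewhere if and only if $P'(E_s)>0$. The hypothesis holds
whenever $h_z=0$. It also holds whenever $f'\ge0$ somewhere in $(\lambda,1)$, because for $h_y=0$ the concavity of $f'$ on
$(0,1)$ then gives $f'(\lambda)>0$. Evaluating $f'$ at $\mu=\frac12(1+\lambda)$ shows that this includes all fields with
$|{\bf h}|\le\frac12(1-\lambda)$. Thus:

\vspace{2mm}
\noindent
{\it For all fields in the easy plane, for all fields with $|{\bf h}|\le\frac12(1-\lambda)$, and for all fields with
$h_y=0$ outside ${\cal D}$, there is exactly one transition, and it is of first order if and only if $P'(E_s)>0$. In
${\cal D}$ there is always a first order transition, whatever the local criterion says.}
\vspace{2mm}

The uniaxial case $\lambda=1$ with a nonzero transverse field belongs to the first of these classes. A rotation makes
$h_z=0$ and $h_y\ne0$, the root $r_4=1$ is then simple for all $E$, and the argument is unchanged. In particular the phase
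boundaries obtained from the local criterion for uniaxial spins\cite{cg,gmc} and for fields in the easy plane\cite{pyy}
are complete, since no further transition can be hidden lower in the barrier.

It remains to show that all four sequences occur. The first two are those of the fieldless model, and they persist in weak
fields because $P'(E_s)$ is continuous. For the others we take ${\bf h}=(0,0,h)$ with $1-\lambda<h<1$, and put $c=1-h$ and
$\delta=\lambda-c>0$. Then
$$
E_m=-h^2,\qquad \mu_s=c,\qquad E_s-E_m=c^2,\qquad \rho=\mu(\lambda-\mu)
$$
and the field lies in ${\cal D}$ for $h<h_0\equiv\sqrt{1-\lambda}$. This is the field at which the oscillations of the
tunnel splitting found by Garg\cite{garg} come to an end. Eq.(\ref{local}) becomes $P(E_s)=2\pi/\sqrt{c\delta}$ and
\begin{equation}
P'(E_s)=-\frac{\pi}{2(c\delta)^{5/2}}\left[c\delta(\delta-c+h)+\frac34h(c-\delta)^2\right]
\label{hard}
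\end{equation}

Consider first small $\delta$. The bracket in eq.(\ref{hard}) is then positive, so the local criterion indicates a second
order transition. On the other hand $f-E_m\le(1-h^2)\mu$, and eq.(\ref{W}) gives
$$
W(E_m)\le4\ell\sqrt{1-h^2},\qquad \ell=\ln\frac{1+\sqrt\lambda}{1-\sqrt\lambda}
$$
At $\beta=P(E_s)$ we therefore have $F_\beta(E_m)<F_\beta(E_s)$ as soon as
\begin{equation}
4(1+h)\,\delta\,\ell^2<\pi^2c^2
\label{hidden}
\end{equation}
In that case $E_s$ can only be reached by a jump. Since $P'(E_s)<0$, there is only one interval of rise, and this jump is
the only transition. For every $\lambda$ the local criterion thus gives the wrong order in a range of fields above
$1-\lambda$.

Consider next fields just below $h_0$. At $h=h_0$ one has $E_*=E_m$ and $\delta=hc$, and the bracket in eq.(\ref{hard})
equals $\frac14hc^2(6h-1-h^2)$. Hence $P'(E_s)$ is negative for $\lambda<\lambda_0$ and positive for $\lambda>\lambda_0$,
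where
\begin{equation}
\lambda_0=1-(3-2\sqrt2)^2=12\sqrt2-16\approx0.97
\label{l0}
\end{equation}
Still at $h=h_0$, choose $\beta_1$ so large that $F_{\beta_1}(E_s)>F_{\beta_1}(E_m)$. Since $P$ diverges at $E_m$, all minima
of $F_{\beta_1}$ lie in an open interval $(E_1,E_s)$ for some $E_1>E_m$. By continuity of $W$ this remains true for $h$
slightly below $h_0$, where in addition $E_m<E_*<E_1$. The period now rises towards $E_*$, and the corresponding jump must
end below $E_s$. If $\lambda<\lambda_0$ there is no other interval of rise, and a second order transition follows. If
$\lambda>\lambda_0$ the period rises again near $E_s$, and a second first order transition follows.

These arguments used only the sign of $P'(E_s)$, strict inequalities for $F_\beta$, and the fact that $P$ rises between
two energies below $E_*$. All of these survive small changes of $\lambda$ and of the three components of ${\bf h}$. Each
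line of Table 1 therefore holds in an open set of parameters. In the last line a small $h_y$ rounds the peak at $E_*$, so
that $P$ has a minimum, a maximum and a second minimum. The bound of three stationary points is thus attained. The fourth
line is the sequence discovered in ref.\cite{mc}. We have not found the fifth in earlier work.

\vspace{5mm}
\centerline{\bf Table 1}

\centerline{The possible sequences of transitions with increasing temperature}
\vspace{2mm}
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Order of transitions & Sign of $P'(E_s)$ & Example, with ${\bf h}=(0,0,h)$\\ \hline
second & $-$ & $h=0$, $\lambda<\frac12$\\ \hline
first & $+$ & $h=0$, $\lambda>\frac12$\\ \hline
first & $-$ & $h$ just above $1-\lambda$\\ \hline
first, then second & $-$ & $h$ just below $\sqrt{1-\lambda}$, $\lambda<\lambda_0$\\ \hline
first, then first & $+$ & $h$ just below $\sqrt{1-\lambda}$, $\lambda>\lambda_0$\\ \hline
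\end{tabular}
\end{center}
\vspace{5mm}

The list in Table 1 is exhaustive, apart from the borderline cases in which $P'(E_s)$ vanishes or does not exist, and these
produce no new sequence. What we have not obtained is a closed form for the boundary of the region in which the maximum of
$P$ exists when $h_yh_z\ne0$.

The mechanism is not peculiar to spins. In any model to which the counting rule applies, a single minimum of the period is
forced by two neighbouring real poles. In the fieldless spin model these are the bottom of the well and the maximum of the
energy on the sphere, and the threshold $\lambda=\frac12$ of ref.\cite{lmpz} is the value at which this minimum passes the
sphaleron. A smooth maximum of the period, on the other hand, requires a pair of complex singular energies. A bistable spin
with quadratic anisotropy has at most one such pair, and this is why it cannot have more than two transitions.

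\end{document}
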